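# Direction dependent dynamical phase diagram of lattice spin models and hard core bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which small planar solitons of the semiclassical anisotropic Heisenberg model survive transverse modulation on the square and cubic lattices. The boundary between stable and unstable regimes depends on the dimension and on the direction of propagation. The phase diagram therefore contains a mixed phase, in which stable hole solitons and unstable particle solitons exist on the same background. On the stable side we construct exact moving solitons and prove spectral stability at all transverse wave vectors. For rational directions we also prove nonlinear asymptotic stability under transversely periodic perturbations of any period. On the unstable side we prove, for rational directions, that a soliton breaks into a smaller soliton and a chain of lumps. Finally, we construct unstable solitons of large amplitude inside the stable region, so the diagram is not universal in amplitude. All results are proved for the lattice equations themselves.

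*Motivation.* Solitons offer a way to classify the nonlinear dynamics of lattice spins and strongly interacting bosons. Demler, Maltsev and Prokofiev [1] proposed a phase diagram in which magnetization and anisotropy decide whether solitons are particles or holes, and whether they withstand transverse modulation. It rests on a formal long wavelength expansion [2] and on simulations, from which it was inferred to hold at large amplitude as well. Solitons of hard core bosons were also studied in Ref. [3]. To our knowledge, neither existence nor stability of moving solitons has been proved for this lattice. The main result of this paper is a proof of a corrected diagram, Table I, which has a phase absent from Ref. [1].

The closest rigorous results concern other systems. Friesecke and Pego [4] proved existence and stability of small solitons in Fermi–Pasta–Ulam (FPU) chains. Linear transverse stability is known for the Benney–Luke equation and the two dimensional Toda lattice [5]. Yamazaki [6] recently proved it, with decay estimates, for solitons moving along an axis of the scalar FPU square lattice. The KP-II approximation for FPU lattices was justified in Ref. [7]. We borrow exponential weights, Floquet theory and comparison with the Kadomtsev–Petviashvili (KP) equation from these works. Here we need estimates valid in every direction up to the phase boundary, and we treat nonlinear dynamics on both sides of it.

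*Model.* Unit spins $\mathbf S_j=(x_j,y_j,z_j)$ occupy the sites $j\in\mathbb Z^d$, $d=2,3$. With $\Delta=J_z/J_\perp$ and a suitable unit of time, the semiclassical equations are

$$\dot{\mathbf S}_j=\mathbf B_j\times\mathbf S_j,\qquad \mathbf B_j=(\Gamma x,\ \Gamma y,\ \Delta\Gamma z+h)_j ,\tag{1}$$

where $\Gamma$ averages over the $2d$ neighbors. The constant $h=(1-\Delta)m$ selects the rotating frame in which the uniform state $z_j=m$ is at rest. The boson density is $(1+z_j)/2$. We write $\zeta=z-m$, $\varphi=\arg(x+iy)$, $v=(\zeta,\varphi)$, and assume

$$0<|m|<1,\qquad -1<a<1,\qquad a=m^2+\Delta(1-m^2).$$

This includes all $-1\le\Delta<1$. Linear waves have

$$\omega^2(K)=2c_0^2\,u(1+bu),\qquad u=\sum_\alpha(1-\cos K_\alpha),\qquad c_0^2=\frac{1-a}{2d},\qquad b=\frac{a}{d(1-a)}.\tag{2}$$

Along a unit vector $n$ we have $\omega=c_0(k-\sigma k^3+\dots)$, with

$$\sigma=\frac{q-6b}{24},\qquad q=\sum_\alpha n_\alpha^4 .$$

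We call a direction rational if it is parallel to a lattice vector.

*Phase diagram. Stable, unstable and mixed regimes.* The theorems below show that the sign of $\sigma$ decides the fate of small solitons. The boundary is therefore

$$m^2+\Delta(1-m^2)=\frac{dq}{6+dq}.\tag{3}$$

Since $1/d\le q\le1$, there are three regimes.

| Range of $a$ | Small solitons for $m>0$ |
|---|---|
| $-1<a<1/7$ | stable holes |
| $1/7<a<d/(d+6)$ | stable holes near the axes, unstable particles near the main diagonals |
| $d/(d+6)<a<1$ | unstable particles |

TABLE I. Dynamical phase diagram. For $m<0$, particles and holes are exchanged. Theorems 1 and 2 give the precise meaning of the entries.

The boundary in Refs. [1,2] is $a=1/7$ and was derived from the equations of a chain. Those equations describe waves along a main diagonal exactly. Along an axis they omit the bonds lying in the wave front, which move the boundary to $a=1/4$ for $d=2$ and $a=1/3$ for $d=3$. The direction dependent sign change of the linear coefficient $\sigma$ is known from the kinematics of magnon decay [8]. We establish its nonlinear consequences.

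*Stable regime. Exact solitons.* Let $\xi=n\cdot j-ct$, and let $L^2_\varepsilon$ have the norm $\|e^{\varepsilon\xi}v\|_{L^2(\mathbb R)}$. This weight discounts radiation left behind the soliton.

**Theorem 1.** *Let $n$ be any direction with $\sigma>0$. There is $\varepsilon_0(d,\Delta,m,n)>0$ such that the following holds for $0<\varepsilon<\varepsilon_0$.*

*(a) Equation (1) has an exact solution $v_j=Q_c(\xi)$ with $c=c_0(1+4\sigma\varepsilon^2)$ and*

$$\zeta=-\frac{4\sigma(1-m^2)}{m}\,\varepsilon^2\left[\operatorname{sech}^2\varepsilon\xi+o(1)\,e^{-\varepsilon|\xi|}\right].$$

*(b) Let $\mathcal L_\eta$ be the linearization on perturbations $e^{\lambda t+i\eta\cdot j}v(\xi)$, with real $\eta\perp n$ and $v\in L^2_\varepsilon$. It has no spectrum in $\operatorname{Re}\lambda\ge0$, except for an algebraically double eigenvalue at $(\lambda,\eta)=(0,0)$ and its copies $(ic\,g\cdot n,\ g_\perp)$, $g\in2\pi\mathbb Z^d$.*

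*(c) Let $n$ be rational, and impose any $d-1$ independent lattice periods orthogonal to $n$. Let $v(0)=Q_c(n\cdot j)+v^0$, with $\delta=\|(1+e^{\varepsilon n\cdot j})v^0\|_{\ell^2}$ sufficiently small. Then there are $c_\infty=c+O(\delta)$ and $\gamma_\infty=O(\delta)$ such that $r=v-Q_{c_\infty}(n\cdot j-c_\infty t-\gamma_\infty)$ obeys, for all $t\ge0$,*

$$\|r_\zeta\|_{\ell^2}+\|\nabla r_\varphi\|_{\ell^2}\le C\sqrt\delta,\qquad \|e^{\varepsilon(n\cdot j-c_\infty t)}r\|_{\ell^2}\le C\delta e^{-\varkappa t}.$$

*Here $C$, $\varkappa>0$ and the bound on $\delta$ may depend on $\varepsilon$ and on the periods.*

*Unstable regime. Formation of lumps.* The KP-I equation $(F_T+6FF_X+F_{XXX})_X=3F_{YY}$ has the known solution [9]

$$F_\delta=2\partial_X^2\log\tau,\qquad \tau=1+\int_{-\infty}^X\left|e^{X'+iY-4T}+\delta e^{\nu X'+i\nu^2Y-4\nu^3T}\right|^2dX' .\tag{4}$$

Here $0<\nu<1$, and $F_0$ is a planar soliton. For $\sigma<0$, take orthogonal rational unit vectors $n,\hat e$ and set

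$$X=-\varepsilon(n\cdot j-c_0t),\qquad Y=\sqrt{6|\sigma|}\,\varepsilon^2\,\hat e\cdot j,\qquad T=|\sigma|c_0\varepsilon^3t .$$

Choose $\nu\in[1/3,2/3]$ so that the period of (4) along $\hat e$ is a lattice vector. This is possible for all small $\varepsilon$. For $d=3$, add a fixed period orthogonal to $n$ and $\hat e$. In the $\ell^2$ norm over one period, $\varepsilon^2F_0$ has size $\varepsilon^{1/2}$.

**Theorem 2.** *Let $\sigma<0$. There are $C,\varkappa>0$ such that, for small $\varepsilon$ and every $\delta\in[0,1]$, Eq. (1) has a solution with these periods satisfying*

$$\left\|\zeta+\frac{2\sigma(1-m^2)}{m}\varepsilon^2F_\delta\right\|_{\ell^2}\le C\varepsilon\qquad\text{for }0\le T\le\varkappa\log(1/\varepsilon).$$

*The solution with $\delta=0$ is planar. The initial values of $(\zeta,\nabla\varphi)$ for $\delta$ and for $0$ differ by at most $C\delta\varepsilon^{1/2}$.*

To see the instability, put $T_\delta=\log(1/\delta)/[4\nu(1-\nu^2)]$. Then $F_\delta(X,Y,T)=F_1(X-4T_\delta,Y,T-T_\delta)$. Choose $\delta$ so that $T_\delta=\frac\varkappa2\log(1/\varepsilon)$. The initial modulation, relative to the soliton, is then a positive power of $\varepsilon$. At $T=T_\delta$ it is of order one, because $F_1$ depends on $Y$. Afterwards (4) separates into a planar soliton of amplitude $2\nu^2$ near $X=4\nu^2T$ and a periodic chain of lumps near $X=4(1+\nu+\nu^2)T$. The lattice follows this whole process.

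*Large amplitudes.* Reference [1] inferred that the polarity and stability of small solitons persist at large amplitude. This fails even for diagonal propagation, where its boundary is correct.

**Theorem 3.** *For all $0\le\Delta<1$ and $0<m<1$, Eq. (1) has a stationary planar particle soliton normal to the main diagonal, with $z=1$ in its central plane. If $0<\Delta<1/7$ and $m>0$ is small, it also has a stationary hole soliton with $z=-1$ in that plane. Each has a real positive growth rate for an open set of transverse wave vectors.*

The region $a<1/7$ thus contains unstable solitons of both polarities. This instability is a lattice analog of the snake instability of dark solitons. For discrete Schrödinger solitons at weak coupling, see Ref. [10].

*Experimental considerations.* For hard core bosons with $\Delta=0$, the mixed phase above half filling covers densities from $0.69$ to $0.75$ on the square lattice, and from $0.69$ to $0.79$ on the cubic lattice. On the square lattice, Eq. (3) shows that a soliton moving at angle $\chi$ to an axis is stable when

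$$\sin^22\chi<\frac{2(1-4a)}{1-a}.$$

This suggests a test at fixed density. Turning the imprinted stripe from an axis to a diagonal should reverse the polarity of the soliton and make it unstable. We have not estimated $\varepsilon_0$ or quantum corrections.

*Summary.* We proved a dynamical phase diagram for small planar solitons, with the boundary (3) and a new mixed phase, and showed that it does not extend to all amplitudes. We have not treated the lines $m=0$ and $\sigma=0$, moving solitons of large amplitude, or nonlinear dynamics in irrational directions and without transverse periodicity.

## Supplementary material

Constants in $\lesssim$ and $O(\cdot)$ may depend on $d,\Delta,m,n$. We write $A=1-\Delta$.

*Bond variables.* Attach to the midpoint of each bond the triple

$$(\Pi v)_{j,\alpha}=(\zeta_j,\ \zeta_{j+e_\alpha},\ \varphi_{j+e_\alpha}-\varphi_j).$$

The bond energy is

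$$E=-\frac1{2d}\left[\sqrt{1-z^2}\sqrt{1-z'^2}\cos(\varphi'-\varphi)+\Delta zz'+h(z+z')\right]+\text{const},$$

with $E(0)=0$ and $E'(0)=0$. We also write $E$ for its sum over $\alpha$, a function on $\mathbb R^{3d}$. Equation (1) becomes

$$\dot v=J\Pi^\dagger E'(\Pi v),\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$

The Hessian $\Pi^\dagger E''(0)\Pi$ has symbol $\operatorname{diag}(A_z,A_\varphi)$, where $A_z=A(1+bu)$ and $A_\varphi=(1-m^2)u/d$. This gives (2). Since $|a|<1$, $A_z$ is bounded below by a positive constant, so

$$\langle\Pi v,E''(0)\Pi v\rangle\gtrsim\|\Pi v\|_{\ell^2}^2.\tag{5}$$

When $z=z'$, the cubic part of the bond energy is $-m\zeta(\varphi'-\varphi)^2/2d$.

*Group velocity.* The long wavelength condition $\sigma>0$ controls the whole Brillouin zone.

**Lemma 1.** *If $\sigma>0$, then $|n\cdot\nabla\omega(K)|<c_0$ for all real $K\notin2\pi\mathbb Z^d$.*

*Proof.* With $N=\sum n_\alpha\sin K_\alpha$,

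$$\frac{(n\cdot\nabla\omega)^2}{c_0^2}=\frac{N^2}{2u}\,\frac{(1+2bu)^2}{1+bu}.$$

If $b\le0$, then $b>-1/2d$. Hence $N^2/2u\le1-u/2d<1+bu$ and $|1+2bu|\le1$, which suffices.

For $b>0$ the expression increases with $b$, strictly if $N\ne0$. So it suffices to bound it by $1$ at $b=q/6$, that is, to prove

$$qN^2\le3(1-Z^{-2}),\qquad Z=1+qu/3.\tag{6}$$

Choose $\theta>0$ so that $\mu_\alpha=1+\theta n_\alpha^2$ satisfies $\sum n_\alpha^2/\mu_\alpha=Z^{-3}$. Completing a square gives

$$\mu\sin^2K_\alpha\le2(1-\cos K_\alpha)+(\mu-1)^2/\mu .$$

The Cauchy–Schwarz inequality then gives $N^2\le Z^{-3}[2u+\theta(1-Z^{-3})]$. Thus (6) follows if

$$q\theta\le t_*:=3Z^3-3P,\qquad P=\frac{3Z^3}{Z^2+Z+1}.$$

Let $s_2,s_3$ be the elementary symmetric functions of the $n_\alpha^2$, with $s_3=0$ for $d=2$. Then

$$Z^{-3}=\frac{1+2\theta s_2+3\theta^2s_3}{1+\theta+\theta^2s_2+\theta^3s_3}.$$

The right side increases with $s_3$, and $s_3\le s_2^2/3$. Put $x=\theta s_2$, so that $\theta=q\theta+2x$. We obtain $(q\theta+2x)(3+3x+x^2)\le3Z^3(1+x)^2-3$, or

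$$(t_*-q\theta)(3+3x+x^2)\ge3Z^3(2+x)-3P(3+3x+x^2)+3+6x+6x^2+2x^3.$$

Write $Z=1+y$. Then

$$P-1-2y=\frac{y^2(2+y)}{3+3y+y^2}\le\min\left(\tfrac23y^2,\ y\right).$$

Use the first bound in the term multiplying $3+3x$ and the second in the term multiplying $x^2$. The right side above is then at least

$$3(x-2y)^2+3xy(1-y)^2+x(2x-3y)(x-3y)+6y^3 .$$

The third term is negative only for $3y/2<x<3y$, where it is at least $-27y^3/8$. So the sum is nonnegative. ∎

*Complex wave vectors.* Until the proof of Theorem 2 we assume $\sigma>0$ and take $\varepsilon$ small.

**Lemma 2.** *For $K\in[-\pi,\pi]^d$, $0<\beta\le\varepsilon$ and $\rho=\varepsilon+|K|$,*

$$c\beta-|\operatorname{Im}\omega(K+i\beta n)|\gtrsim\beta\left(\rho^2+|K_\perp|^2/\rho^2\right).$$

*Proof.* Outside any fixed neighborhood of $K=0$, use Lemma 1 and $\operatorname{Im}\omega=\beta\,n\cdot\nabla\omega+O(\beta^3)$.

Near zero, put $k=K\cdot n$ and $\rho_1=\beta+|K|$. Then

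$$W:=\omega^2/c_0^2=(k+i\beta)^2+|K_\perp|^2-2\sigma(k+i\beta)^4+R.$$

The remainder is real for $\beta=0$, with $R=O(|K_\perp|\rho_1^3+\rho_1^6)$ and $\operatorname{Im}R=\beta\,O(|K_\perp|\rho_1^2+\rho_1^5)$. If $W=(x+iy_0)^2$ and $y=c\beta/c_0$, then

$$(y^2-y_0^2)(x^2+y^2)=y^2(\operatorname{Re}W+y^2)-\tfrac14(\operatorname{Im}W)^2 .$$

Since $c^2/c_0^2\ge1+8\sigma\varepsilon^2$, the right side divided by $\beta^2$ is at least

$$|K_\perp|^2+\sigma(k^2+\beta^2)(8\varepsilon^2+6k^2-2\beta^2)-C\left(|K_\perp|\rho_1^3+\rho_1^6+\varepsilon^2\rho_1^4\right).$$

For small $\rho_1$ this is $\gtrsim|K_\perp|^2+\rho_1^2(\varepsilon^2+\rho_1^2)$. Divide by $x^2+y^2\lesssim\rho_1^2$ and by $y+|y_0|\le2y$. ∎

*Relation to the KP-II equation.* On $L^2_\varepsilon$ the Fourier variable $k$ runs over $\mathbb R+i\varepsilon$. Put $K=kn+\eta$, $\Lambda=\lambda-ick$ and $D=\Lambda^2+\omega^2(K)$. The resolvent of the uniform state, in bond variables, has symbol

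$$G=\Pi(K)\left[\Lambda-J\operatorname{diag}(A_z,A_\varphi)\right]^{-1}J\,\Pi(-K)^T=-\frac1D\,\Pi(K)\begin{pmatrix}A_\varphi&-\Lambda\\ \Lambda&A_z\end{pmatrix}\Pi(-K)^T.$$

For a unit vector $\hat e\perp n$, set

$$k=\varepsilon\kappa,\qquad \lambda=\sigma c_0\varepsilon^3\ell,\qquad \eta=\sqrt{6\sigma}\,\varepsilon^2p\,\hat e .$$

Let $\mathsf e\in\mathbb R^{3d}$ consist of the triples $(1,1,An_\alpha/c_0)$.

**Lemma 3.** *(i) Let $\operatorname{Re}\lambda\ge0$ and $\eta$ be real. Then $\varepsilon^2|G|\lesssim1$. For every $\theta>0$ there is $R$ such that $\varepsilon^2|G|\ge\theta$ implies, for some $g\in2\pi\mathbb Z^d$,*

$$|k-g\cdot n|\le R\varepsilon,\qquad|\eta-g_\perp|\le R\varepsilon^2,\qquad|\lambda-ic\,g\cdot n|\le R\varepsilon^3 .$$

*(ii) As $\varepsilon\to0$,*

$$\varepsilon^2G\to G_0=\frac{\mathsf e\,\mathsf e^T}{2\sigma A}\,\frac{\kappa^2}{\kappa^4+4\kappa^2+i\ell\kappa-3p^2}.$$

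*Convergence is uniform in $\kappa\in\mathbb R+i$ and $\hat e$. It holds uniformly for bounded $(\ell,p)$ with $\operatorname{Re}\ell\ge0$ and $p$ real, and also on a small complex polydisc about $(0,0)$.*

*Proof.* Choose $g$ with $K'=\operatorname{Re}K-g\in[-\pi,\pi]^d$, and let $\rho=\varepsilon+|K'|$. The entries of $DG$ are $O(\rho(\rho+|\Lambda|))$. By Lemma 2, both factors $\Lambda\pm i\omega$ of $D$ have real part $\gtrsim\varepsilon(\rho^2+|K'_\perp|^2/\rho^2)$. The larger factor has modulus at least $\max(|\Lambda|,|\omega|)\gtrsim|\Lambda|+\rho$. Hence

$$|D|\gtrsim\varepsilon(|\Lambda|+\rho)\left(\rho^2+\frac{|K'_\perp|^2}{\rho^2}\right),\qquad \varepsilon^2|G|\lesssim\frac{\varepsilon\rho}{\rho^2+|K'_\perp|^2/\rho^2}.\tag{7}$$

This proves boundedness and the first two inequalities in (i).

In the range they define, put $k'=k-g\cdot n$ and $\lambda'=\lambda-ic\,g\cdot n$. With constants depending on $\theta$,

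$$D=\lambda'(\lambda'-2ick')+O(\varepsilon^4),\qquad |\lambda'-2ick'|\gtrsim|\Lambda|+\varepsilon .$$

So $|G|\lesssim\varepsilon/(|\lambda'|-C\varepsilon^3)$ when $|\lambda'|>C\varepsilon^3$. This gives the third inequality.

For bounded $(\ell,p)$, part (i) forces $g=0$. Thus $\varepsilon^2G$ is small unless $\kappa$ is bounded. For bounded $\kappa$, Taylor expansion gives

$$DG=-\varepsilon^2\kappa^2\frac{c_0^2}{A}\,\mathsf e\mathsf e^T+O(\varepsilon^3),\qquad D=-2\sigma c_0^2\varepsilon^4\left(\kappa^4+4\kappa^2+i\ell\kappa-3p^2\right)+O(\varepsilon^5).$$

The last bracket does not vanish, since its zeros with $\operatorname{Im}\kappa=1$ and real $p$ require $\operatorname{Re}\ell\le-3$.

Finally, let $\ell,p$ be complex with $|\ell|,|p|\le\delta_0$. Relative to $(0,0)$, $D$ changes by

$$O\!\left(\delta_0\left[\varepsilon^3|\Lambda|+\varepsilon^2|K'_\perp|+\varepsilon^2\rho^3+\varepsilon^4\right]\right).$$

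By (7) this is $O(\delta_0)|D|$. For small $\delta_0$, all the bounds at $(0,0)$ therefore persist. ∎

*Existence of solitons.* Let $\mathcal N(w)=E'(w)-E''(0)w$, and put $\Pi Q=\varepsilon^2W(X)$ with $X=\varepsilon\xi$. The traveling wave equation is

$$W=(\varepsilon^2G)\,\varepsilon^{-4}\mathcal N(\varepsilon^2W),\qquad\lambda=\eta=0.\tag{8}$$

We work in the algebra of real $W$ with $W\cosh X\in H^1$.

The symbol $G$ is bounded and analytic for $|\operatorname{Im}k|\le\varepsilon$. Indeed, Lemma 2 excludes nonreal zeros of the even function $D$. Lemma 1 gives $\omega(kn)\le c_0|k|$ on the real axis. The double zero at $k=0$ cancels against the numerator. Since $G(-k)=G(k)^T$, Lemma 3 gives $\varepsilon^2G\to G_0$ in operator norm on this algebra.

The cubic energy of $f\mathsf e$ is $-mAf^3/(1-m^2)$. At $\varepsilon=0$, Eq. (8) therefore reads $W=f\mathsf e$ with

$$4f-f''=-\frac{3m}{2\sigma(1-m^2)}f^2 .$$

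It is solved by $f_*=-4\sigma(1-m^2)m^{-1}\operatorname{sech}^2X$.

Restrict to the class of even $\zeta$ and odd $\varphi$. This means that $W$ is invariant under $X\to-X$ combined with exchange of the first two entries of each triple. Equation (8) preserves this class. Its linearization at $f_*\mathsf e$ is the identity plus a compact operator. The kernel is spanned by $f_*'\mathsf e$, which lies outside the class. The implicit function theorem gives $W\to f_*\mathsf e$.

Omitting the left factor $\Pi$ in $G$ recovers $Q\in L^2_\varepsilon$. The equation shows that $Q$ is smooth and that $Q'\cosh\varepsilon\xi\in H^1$. This proves Theorem 1(a).

At fixed $\varepsilon$, $G$ depends analytically on $c$, because $k^2/D$ is bounded in the strip. So $Q$ belongs to a smooth family $Q_c$ in the same spaces.

*Spectral stability.* Let $M=E''(\Pi Q)-E''(0)$. For $\operatorname{Re}\lambda\ge0$ the uniform resolvent exists by (7). Hence $\lambda-\mathcal L_\eta$ is invertible exactly when $\mathcal F_\varepsilon=1-GM$ is. The operator $GM$ is compact, and $\varepsilon^{-2}M$ converges uniformly to a matrix $M_0(X)$ with $\mathsf e^TM_0\mathsf e=24\sigma A\operatorname{sech}^2X$.

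By Lemma 3(i), $\|GM\|<1$ unless $(\lambda,\eta)$ is close to a copy of $(0,0)$. Multiplication by $e^{i(g\cdot n)\xi}$ identifies the copies. We may thus assume that $(\ell,p)$ is bounded, and then $\mathcal F_\varepsilon\to\mathcal F_0$ in norm.

Put $s=ip$. The kernel of $\mathcal F_0$ consists of the $f\mathsf e$ with $e^Xf\in L^2$ and

$$P(\partial)f+12(f\operatorname{sech}^2X)''=0,\qquad P(\mu)=\mu^4-4\mu^2+\ell\mu+3s^2 .$$

This is the linearized KP-II equation, whose explicit solution is known [11]. We recall the calculation. In our parameter range $P$ has no root on $\operatorname{Re}\mu=-1$. By continuity from $\ell=s=0$, it has exactly one root $\mu$ to the left of that line. The solutions admissible at $+\infty$ therefore form a line, and substitution shows that it is spanned by

$$f=\partial_X^2\left[e^{\mu X}\left(12\mu^2\tanh X-4\mu^3-8\mu-\ell\right)\right].$$

Admissibility at $-\infty$ requires $\ell=-4\mu(\mu+1)(\mu+2)$. Together with $P(\mu)=0$, this gives $\mu(\mu+2)=\pm s$ and

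$$\ell=\ell_\pm(s)=\pm4s\sqrt{1\pm s}.$$

For small $s$ both values are eigenvalues. For real $p\ne0$ they have negative real part. By compactness, $\mathcal F_\varepsilon$ is invertible outside any fixed neighborhood of $(0,0)$ once $\varepsilon$ is small.

Near $(0,0)$ we need exact information. There the kernel of $\mathcal F_0$ is spanned by $f_0\mathsf e$, with $f_0=(\operatorname{sech}^2X)'$. Lyapunov–Schmidt reduction gives analytic scalar functions $\Theta_\varepsilon(\ell,s)\to\Theta_0(\ell,s)$. They are real for real arguments and vanish exactly where $\mathcal F_\varepsilon$ is not invertible.

The coefficient of $s^2$ in $\Theta_0(0,s)$ is a nonzero multiple of

$$\int f_0\,\partial^{-2}f_0\,dX=-\int\operatorname{sech}^4X\,dX\ne0 .$$

Hence $\Theta_0$ equals $(\ell-\ell_+)(\ell-\ell_-)$ times a nonvanishing factor.

We claim that $\Theta_\varepsilon$ also vanishes to second order at the origin. The operator $\mathcal H(\lambda,\eta)=J^{-1}(\lambda-\mathcal L_\eta)$ has formal transpose $\mathcal H(-\lambda,-\eta)$. Since $Q'$ lies in both $L^2_\varepsilon$ and $L^2_{-\varepsilon}$, it spans the kernel and the cokernel of $\mathcal H(0,0)$. The first derivatives of $\mathcal H$ are antisymmetric, so their matrix elements on $Q'$ vanish. Thus $\mathcal Hv=0$ is solvable to first order in $(\lambda,\eta)$, which proves the claim.

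Consequently $s^{-2}\Theta_\varepsilon(sy,s)$ is analytic, and converges for $|y|\le8$ and small $s$. Its limit has simple zeros $y=\pm4\sqrt{1\pm s}$. So $\Theta_\varepsilon$ has zeros $\ell=s\,y^\varepsilon_\pm(s)$, where $y^\varepsilon_\pm$ are analytic, real for real $s$, and converge to $\pm4\sqrt{1\pm s}$. By Rouché's theorem there are no other nearby zeros. Therefore

$$\operatorname{Re}\ell=-(2+o(1))\,p^2+O(p^4)<0$$

for small real $p\neq0$, uniformly in small $\varepsilon$.

At $p=0$ the zero of $\Theta_\varepsilon$ is exactly double, which excludes a Jordan chain of length three. The vectors $Q'$ and $\partial_cQ$ form a chain of length two. This proves Theorem 1(b).

*Nonlinear stability.* Here constants may depend on $\varepsilon$ and on the periods. Write $V_{c,\gamma}=Q_c(n\cdot j-ct-\gamma)$. Let $\|\cdot\|_w$ be the $\ell^2$ norm with exponential weight centered on the soliton.

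First consider the linearized flow $\mathcal U(t)$. Choose $j_0$ so that $n\cdot j_0>0$ generates $n\cdot\mathbb Z^d$, and put $t_1=n\cdot j_0/c$. The monodromy operator is $\mathcal Mr=(\mathcal U(t_1)r)(\cdot+j_0)$. For the uniform state its spectral radius in the weighted space is below one, by Lemma 2. The soliton changes it by a compact operator, since the cross section is finite. Its spectrum on and outside the unit circle thus consists of finitely many eigenvalues of finite multiplicity.

Decompose by the characters $e^{i\eta\cdot j}$ of the transverse translations. On the generalized eigenspace of one such eigenvalue, write

$$\mathcal M=e^{(\lambda+N)t_1+i\eta\cdot j_0},$$

with $N$ nilpotent and $\operatorname{Re}\lambda\ge0$. The function $e^{-i\eta\cdot j}\,\mathcal U(t)e^{-t(\lambda+N)}r$ is invariant under transverse translations and under $(j,t)\to(j+j_0,t+t_1)$. So it is a function of $\xi$ in $L^2_\varepsilon$. This embeds the space in the generalized eigenspace of $\mathcal L_\eta$ at $\lambda$.

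By part (b), the character is trivial, the eigenvalue is $1$, and the dimension is two. Hence, uniformly in $\gamma$,

$$\mathcal U(t)r=\alpha_1\partial_\gamma V+\alpha_2\partial_cV+\tilde r(t),\qquad|\alpha_i|\le C\|r\|_w,\qquad\|\tilde r(t)\|_w\le Ce^{-\varkappa_1t}\|r\|_w .\tag{9}$$

Fix $t_0$ with $Ce^{-\varkappa_1t_0}\le1/4$. Suppose that at some time, taken as the origin, $v=V_{c',\gamma}+r$, with $|c'-c|$, $\|\Pi r\|_{\ell^2}$ and $\|r\|_w$ at most a small number $\delta_1$.

The nonlinear terms have weighted norm at most $C\|\Pi r\|_{\ell^\infty}\|r\|_w$. By Gronwall's inequality, the perturbation at time $t_0$ differs from (9) by $O(\delta_1\|r\|_w)$. Absorb $\alpha_1,\alpha_2$ into $\gamma,c'$, which costs an error of the same order. The new remainder satisfies

$$\|r_{\rm new}\|_w\le\tfrac12\|r\|_w,\qquad\|\Pi r_{\rm new}\|_{\ell^2}\le C\delta_1,$$

and the parameters have changed by $O(\|r\|_w)$.

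To iterate, we use conservation of the energy $H=\sum E(\Pi v)$. The energy of $V_{c',\gamma}$ is independent of $\gamma$ and Lipschitz in $c'$. Because $E'(\Pi V)$ is exponentially localized, (5) gives

$$\|\Pi r\|_{\ell^2}^2\le C\left(|H(v)-H(V_{c',\gamma})|+\|r\|_w\right)\le C\left(\delta+|c'-c|+\|r\|_w\right).$$

For $\delta\ll\delta_1^2$ this restores the hypothesis at each step. After $l$ steps we have $\|r\|_w\le C2^{-l}\delta$ and $\|\Pi r\|_{\ell^2}\le C\sqrt\delta$. The parameter changes are geometrically summable, which proves Theorem 1(c). ∎

*Break-up in the unstable regime.* We prove Theorem 2 by the standard relative energy method. Let $\partial_x,\partial_y$ differentiate along $n,\hat e$. For fields with $\zeta=O(\varepsilon^2)$ and $\varphi=O(\varepsilon)$, smooth in $(X,Y,T)$, the lattice equations expand as

$$\varphi_t=-A\left(1-\tfrac b2\partial_x^2\right)\zeta+\frac m{2d}\varphi_x^2+O(\varepsilon^5),$$

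$$\zeta_t=-\frac{c_0^2}{A}\left(\varphi_{xx}+\varphi_{yy}+\frac q{12}\varphi_{xxxx}\right)+\frac md(\zeta\varphi_x)_x+O(\varepsilon^6).$$

Put $\Phi=2\partial_X\log\tau$ and define

$$\varphi^{\rm a}=\frac{4d\sigma c_0}{m}\,\varepsilon\Phi,\qquad \zeta^{\rm a}=\frac1A\left[-\left(1+\tfrac b2\partial_x^2\right)\varphi^{\rm a}_t+\frac m{2d}(\varphi^{\rm a}_x)^2\right].$$

Then $\zeta^{\rm a}=-2\sigma(1-m^2)m^{-1}\varepsilon^2F_\delta+O(\varepsilon^4)$, and the first equation holds to the stated order. In the second, the terms of order $\varepsilon^3$ cancel. Those of order $\varepsilon^5$ are proportional to

$$\Phi_{XT}+6\Phi_X\Phi_{XX}+\Phi_{XXXX}-3\Phi_{YY},$$

which vanishes for (4). Applying $\Pi$ takes a difference of the phase error and gains a factor $\varepsilon$. So $w^{\rm a}=\Pi v^{\rm a}$ satisfies

$$\dot w^{\rm a}=\Pi J\Pi^\dagger E'(w^{\rm a})+\mathcal R,\qquad\mathcal R=O(\varepsilon^6).$$

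These estimates are uniform in $T$ and $\delta$. Indeed, $\tau$ is the sum of $1$, two positive exponentials, and a cross term. The cross term is at most $2\sqrt\nu/(1+\nu)<1$ times the sum of those exponentials. Each derivative of $\log\tau$ of order at least two is therefore bounded. It also decays exponentially away from the at most three values of $X$ where two of the three positive terms coincide.

Only such derivatives enter $w^{\rm a}$ and $\mathcal R$. A unit interval of $X$ contains $O(\varepsilon^{-3})$ sites per period. Hence

$$\|\mathcal R\|_{\ell^2}\lesssim\varepsilon^{9/2},\qquad \|\dot w^{\rm a}\|_{\ell^\infty}\lesssim\varepsilon^3 .$$

Let $v$ solve (1) with $v(0)=v^{\rm a}(0)$, and put $w=\Pi v$ and $r=w-w^{\rm a}$. Define

$$\mathcal E=\sum\left[E(w)-E(w^{\rm a})-E'(w^{\rm a})\cdot r\right].$$

By (5), $\mathcal E$ is comparable to $\|r\|_{\ell^2}^2$ while $\|r\|_{\ell^2}$ is small. Antisymmetry of $\Pi J\Pi^\dagger$ gives

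$$\dot{\mathcal E}=\langle E'(w)-E'(w^{\rm a})-E''(w^{\rm a})r,\ \dot w^{\rm a}\rangle-\langle E'(w)-E'(w^{\rm a}),\ \mathcal R\rangle\lesssim\varepsilon^3\mathcal E+\varepsilon^{9/2}\sqrt{\mathcal E}.$$

Thus $\|r\|_{\ell^2}\lesssim\varepsilon^{3/2}e^{C_1T}$. This is $O(\varepsilon)$ for $T\le\log(1/\varepsilon)/2C_1$, which also keeps $r$ small throughout.

At $T=0$, the function $\log(\tau_\delta/\tau_0)$ and its derivatives are $O(\delta e^{-|X|/3})$. This gives the claim about initial values. ∎

*Stationary solitons of large amplitude.* Take $\mathbf S_j=(\sin\theta_l,0,\cos\theta_l)$, with $l=\sum j_\alpha$ and $\theta_{-l}=-\theta_l$. The spin at $l=0$ is stationary by symmetry. For $l\ge1$ we need

$$\theta_l=\arctan\frac{\sin\theta_{l+1}+\sin\theta_{l-1}}{\Delta(\cos\theta_{l+1}+\cos\theta_{l-1})+2h}.$$

The right side increases with $\theta_{l\pm1}\in[0,\pi/2]$. Iterate it from $\theta_0=0$ and $\theta_l=\arccos m$ for $l\ge1$. The iterates decrease and remain nondecreasing in $l$.

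They stay above the subsolution equal to $s\sin(\pi l/L)$ for $0\le l\le L$ and zero beyond. Here $L$ is chosen with $\cos(\pi/L)>\Delta+h$, which is possible since $\Delta+h<1$, and $s>0$ is small. The limit is therefore a solution with $\theta_1>0$. It tends to the only positive constant fixed point, $\arccos m$. Moreover $\mathbf B_l=B_l\mathbf S_l$, with $B_l>0$ and $B_l\to1$.

For the hole soliton, start at $m=0$ from the known static solution [12]

$$\mathbf S_l=(\tanh\kappa l,\ 0,\ \operatorname{sech}\kappa l),\qquad\operatorname{sech}\kappa=\Delta .$$

The addition formulas show that it and all its real translates are stationary, with $B_l>0$. The Hessian in $\theta$ thus has the even zero mode $\operatorname{sech}\kappa l$. This Hessian is a Jacobi operator with essential spectrum in $[1-\Delta,1+\Delta]$, so the zero eigenvalue is simple and isolated. The Hessian is therefore invertible on odd sequences.

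The implicit function theorem for $\theta_l-\operatorname{sgn}(l)\arccos m\in\ell^2$ continues the solution to small $m<0$. The symmetry $(y,z)\to(-y,-z)$ turns it into the required hole soliton for $m>0$.

We prove both instabilities at once. For a transverse wave vector $\eta$, the number $\varrho=|d^{-1}\sum e^{i\eta_\alpha}|$ takes every value in $[0,1]$. After a gauge transformation, the growth rates satisfy $\lambda^2\in-\operatorname{spec}(L_\theta L_y)$, where

$$L_y=B-\varrho\,\Gamma,\qquad L_\theta=B-\varrho\,\Gamma_w .$$

Now $\Gamma$ averages over $l\pm1$, and $\Gamma_w$ is the same operator with bond weights

$$w_{l,l+1}=\cos\theta_l\cos\theta_{l+1}+\Delta\sin\theta_l\sin\theta_{l+1}.$$

These satisfy $|w|<1$ and tend to $a$, so $w_*=\sup|w|<1$. Put $\mathcal K=B^{-1/2}\Gamma B^{-1/2}$. Entrywise comparison gives

$$\|B^{-1/2}\Gamma_wB^{-1/2}\|\le w_*\|\mathcal K\| .$$

Stationarity implies $(B-\Gamma)\sin\theta=0$. Test $B-\Gamma$ on $|\sin\theta_l|\,\chi(l/L)+s\delta_{l0}$, where $\chi$ is a smooth cutoff equal to one near zero. The result is

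$$B_0s^2-2s\sin\theta_1+O(1/L),$$

which is negative for small $s>0$ and large $L$. Hence $\|\mathcal K\|>1$, and the interval

$$\|\mathcal K\|^{-1}<\varrho<\min\left(1,\ (w_*\|\mathcal K\|)^{-1}\right)$$

is nonempty.

On this interval $L_\theta$ is strictly positive and $L_y$ has a negative direction. Also, $L_y$ is a compact perturbation of the positive operator $1-\varrho\Gamma$. So $L_\theta^{1/2}L_yL_\theta^{1/2}$ has a negative eigenvalue $-\lambda^2$, giving a growing mode in $\ell^2$ with real $\lambda>0$. This proves Theorem 3. ∎
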